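\documentclass{article}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{defn}[thm]{Definition}
\newtheorem{assum}[thm]{Assumption}
\numberwithin{equation}{section}
\newcommand{\qed}{\hfill$\square$\medskip}
\newenvironment{proof}[1][Proof]{\noindent{\bf #1.}\ }{\qed}

\def\E{\mathbb{E}}
\def\P{\mathbb{P}}
\def\Q{\mathbb{Q}}
\def\R{\mathbb{R}}
\def\cF{{\cal F}}
\def\cT{{\cal T}}
\def\cJ{{\cal J}}
\def\cN{{\cal N}}
\def\oE{\overline{\cal E}}
\def\ch{\textsc{h}}
\def\e{\varepsilon}
\def\th{\theta}
\def\o{\omega}
\def\pa{\partial}

\begin{document}

\title{\bf The uniqueness class of semilinear path dependent PDEs and backward SDEs with quadratic growth}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
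We study unbounded solutions of backward SDEs and semilinear path dependent PDEs whose generator is quadratic in the gradient and is neither convex nor concave. We show that exponential moments of all orders, which give uniqueness in the convex case, do not give it in general. The correct condition is doubly exponential: the solution is unique if $\E[\exp(e^{\lambda|\xi|})]<\infty$ for some $\lambda$ above an explicit constant. For the path dependent PDE this yields a comparison result for semicontinuous viscosity solutions of logarithmic growth. Both results are sharp, constants included, for every homogeneous quadratic generator which has a Lipschitz gradient and changes sign. Beyond the threshold there are infinitely many continuous solutions with the same smooth terminal value.
\end{abstract}

\section{Introduction}

Ekren, Keller, Touzi and Zhang \cite{EKTZ} introduced viscosity solutions of the semilinear path dependent PDE
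\begin{equation}\label{PPDE}
-\pa_t u-\tfrac12{\rm tr}\,\pa^2_{\o\o}u-F(\cdot,u,\pa_\o u)=0,
\end{equation}
which is the analytic counterpart of the backward SDE of Pardoux and Peng \cite{PP},
\begin{equation}\label{BSDE}
Y_t=\xi+\int_t^TF(s,B,Y_s,Z_s)\,ds-\int_t^TZ_s\cdot dB_s .
\end{equation}
Ren, Touzi and Zhang \cite{RTZ} proved comparison for continuous viscosity solutions. Ren \cite{Ren} extended it to bounded semicontinuous ones and deduced existence by Perron's method. In these papers, and in the fully nonlinear results of \cite{RTZ2,RR}, the generator is Lipschitz in the gradient. Utility maximization and games with quadratic costs lead instead to generators of quadratic growth, usually with unbounded data. We ask how far comparison extends in this situation.

For the backward SDE the question has a long history. Kobylanski \cite{Kob} proved wellposedness for bounded $\xi$, with no convexity. Briand and Hu \cite{BH1} obtained existence when $\xi$ has exponential moments. They proved uniqueness in \cite{BH2} for generators which are convex or concave in $z$, and Delbaen, Hu and Richou \cite{DHR} lowered the order of the moments required. Without convexity, uniqueness is known under additional structure. Richou \cite{Ri} and Briand and Richou \cite{BR} assume that $\xi$ is a sufficiently regular functional of a forward diffusion. Fan, Hu and Tang \cite{FHT} assume an extended form of convexity. See Da Lio and Ley \cite{DL} for the related PDE problem. To our knowledge it has remained open whether exponential moments give uniqueness under the natural condition
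\[
|F(\cdot,z)-F(\cdot,z')|\le C(1+|z|+|z'|)|z-z'|
\]
alone, and, if they do not, which integrability does.

This paper answers both questions. Take for example $F=\frac12(z_1^2-z_2^2)$, or $F=\frac12z|z|$ in dimension one. Then:
\begin{itemize}
\item Equation \eqref{BSDE} is wellposed if $\E[\exp(e^{\lambda|\xi|})]<\infty$ for some $\lambda>1$. For each $\lambda<1$ there is a $\xi$ satisfying this condition for which it has infinitely many solutions.
\item Comparison holds for \eqref{PPDE} among semicontinuous functions bounded by $C+\kappa\log(1+\|\o\|)$ if $\kappa<2$. For each $\kappa>2$ uniqueness fails among continuous functions with this bound.
\end{itemize}
In contrast, the convex generator $\frac12|z|^2$ allows any growth of order $\|\o\|^p$ with $p<2$.

The mechanism is the following. The difference of two solutions is a local martingale under a linearizing change of measure. Under the new measure the solutions have drift close to $Z\cdot\pa_zF-F$. For a convex generator this quantity is essentially of one sign. In general it can point towards the middle of the interval $[-R,R]$ from both sides. The solutions can then remain in this interval while the relative entropy of the new measure grows to $e^{\Lambda R}$, for an explicit $\Lambda$. We prove that the entropy cannot be substantially larger, which gives comparison. We then build a solution for which it is that large. For this solution the canonical process explodes under the new measure, and a bounded perturbation can enter from infinity.

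Linearization by Girsanov's theorem is standard for bounded solutions, see \cite{HIM}, and relative entropy is used for convex generators in \cite{DHR}. The link between explosion and non-uniqueness is classical for linear parabolic equations. For superquadratic generators non-uniqueness was found by Delbaen, Hu and Bao \cite{DHB}. Our passage from viscosity solutions to semimartingales follows the idea of \cite{RTZ} and rests on the optimal stopping result of \cite{Ren}.

Section \ref{sec:prelim} fixes the notation, and Section \ref{sec:def} defines the solutions. The main results are stated in Section \ref{sec:main}. Section \ref{sec:comp} proves comparison, and Section \ref{sec:nonuniq} constructs the counterexamples. Section \ref{sec:visc} identifies viscosity semisolutions with semisolutions of the backward SDE.

\section{Preliminary}\label{sec:prelim}

Let $\Omega:=\{\o\in C([0,T];\R^d):\o_0=0\}$, with uniform norm $\|\cdot\|$, canonical process $B$ and Wiener measure $\P_0$. We write $\E$ for the expectation under $\P_0$. Continuity and semicontinuity on $\Theta:=[0,T]\times\Omega$ refer to the pseudo-distance $|t-t'|+\|\o_{t\wedge\cdot}-\o'_{t'\wedge\cdot}\|$. For $\th=(t,\o)$ and a process $X$, set $X^\th_s(\o'):=X(t+s,\o\otimes_t\o')$, where $\otimes_t$ denotes concatenation at time $t$.

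Let $\cT^+$ be the set of positive stopping times of the canonical filtration, and $\cT_\ch$ the set of stopping times bounded by $\ch$. Stochastic calculus is performed in the augmented filtration $(\cF_t)$. For $\ell>0$ we set
\[
\oE_\ell[\cdot]:=\sup_{|\mu|\le\ell}\E^{\P_\mu}[\cdot],\qquad
\frac{d\P_\mu}{d\P_0}:=\exp\Big(\int_0^T\mu_t\cdot dB_t-\frac12\int_0^T|\mu_t|^2dt\Big),
\]
where $\mu$ is progressively measurable. The conditional version $\oE_\ell[\cdot|\cF_t]$ is the solution of the backward SDE with generator $\ell|z|$.

The next two known results are used only in Section \ref{sec:visc}. The first is Lemma 5.7 in the arXiv version of \cite{Ren}.

\begin{lem}\label{lem:Ren}
Let $\ch\in\cT^+$, and let $X$ be progressively measurable, with $X_{\cdot\wedge\ch}$ bounded and upper semicontinuous in time. If $X_0>\oE_\ell[X_\ch]$, then there exist $\th^*=(t^*,\o^*)$ with $t^*<\ch(\o^*)$ and $\ch'\in\cT^+$ such that $X(\th^*)=\max_{\tau\in\cT_{\ch'}}\oE_\ell[X^{\th^*}_\tau]$.
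\end{lem}

The second is due to Peng \cite{Peng} for right continuous processes, and to Bouchard, Possama\"{\i} and Tan \cite{BPT} in general.

\begin{lem}\label{lem:DM}
Let $X$ be a bounded optional process on $[r,T]$ such that $X_\sigma\le\oE_\ell[X_\tau|\cF_\sigma]$ for all stopping times $r\le\sigma\le\tau\le T$. Then
\[
X_t=X_r-\int_r^t\ell|H_s|\,ds+\int_r^tH_s\cdot dB_s+K_t,
\]
where $H$ is square integrable and $K$ is predictable and non-decreasing, not necessarily right continuous.
\end{lem}

\section{Definition of solutions for quadratic equations}\label{sec:def}

The generator $F(\th,y,z)$ is progressively measurable in $\th$.

\begin{assum}\label{assum:F}
There are positive constants $L,\gamma,a_+,a_-$ such that:

\noindent{\rm(i)} $|F(\cdot,0,0)|\le L$, and
\[
|F(\cdot,y,z)-F(\cdot,y',z')|\le L|y-y'|+\Big(L+\frac\gamma2\big(|z|+|z'|\big)\Big)|z-z'|.
\]
{\rm(ii)} Wherever $F$ is differentiable in $z$,
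\[
-\frac{a_-}2|z|^2-L(1+|y|+|z|)\le z\cdot\pa_zF-F\le\frac{a_+}2|z|^2+L(1+|y|+|z|).
\]
\end{assum}

Condition (ii) is no restriction. After doubling $L$, it follows from (i) with $a_\pm=3\gamma$. Its purpose is to define the two critical constants
\begin{equation}\label{constants}
\Lambda:=\frac{2a_+a_-}{a_++a_-},\qquad \kappa^*:=\frac2\Lambda=\frac1{a_+}+\frac1{a_-}.
\end{equation}

\begin{defn}
A c\`adl\`ag adapted process $Y$ is a subsolution of the backward SDE if
\[
Y_t=Y_0-\int_0^tF(s,B,Y_s,Z_s)\,ds+\int_0^tZ_s\cdot dB_s+A_t,
\]
where $\int_0^T|Z_s|^2ds<\infty$ a.s., and $A$ is adapted and non-decreasing with $A_0=0$. It is a supersolution if the same holds with $-A$ in place of $A$, and a solution if $A=0$.

A function $u$ on $\Theta$ is a Sobolev subsolution (supersolution, solution) of \eqref{PPDE} if, for every $\th=(t,\o)$, the process $u^\th$ is a subsolution (supersolution, solution) on $[0,T-t]$ for the shifted generator $F^\th$.
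\end{defn}

The tangency in mean of \cite{EKTZ,Ren} uses drifts bounded by the Lipschitz constant of $F$, so it has to be adapted. Put $L_\beta:=L+\gamma|\beta|$. By Assumption \ref{assum:F} (i),
\begin{equation}\label{Fbeta}
|F(\cdot,y,z)-F(\cdot,y,\beta)|\le L_\beta|z-\beta|+\frac\gamma2|z-\beta|^2 .
\end{equation}
This suggests measuring tangency on the exponential scale. Below, $u$ is bounded on bounded sets, $t<T$, and $\ch\in\cT^+$ is such that $\ch\le T-t$ and $B_{\cdot\wedge\ch}$ is bounded.

\begin{defn}
The subjet $\underline\cJ u(\th)$ is the set of $(\alpha,\beta)\in\R\times\R^d$ such that, for some $\ch$,
\[
e^{\gamma u(\th)}=\max_{\tau\in\cT_\ch}\oE_{L_\beta}\big[\exp\big(\gamma(u^\th_\tau-\alpha\tau-\beta\cdot B_\tau)\big)\big].
\]
The superjet is $\overline\cJ u(\th):=-\underline\cJ(-u)(\th)$. The function $u$ is a viscosity subsolution (resp.\ supersolution) of \eqref{PPDE} if $-\alpha-F(\th,u(\th),\beta)\le0$ (resp.\ $\ge0$) for all $\th$ and all $(\alpha,\beta)$ in $\underline\cJ u(\th)$ (resp.\ $\overline\cJ u(\th)$). It is a viscosity solution if it is both.
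\end{defn}

Taking logarithms, dividing by $\gamma$ and letting $\gamma\to0$, one formally recovers the semijets of \cite{Ren}. The following result is proved in Section \ref{sec:visc}.

\begin{prop}\label{prop:equiv}
Let Assumption \ref{assum:F} hold, with $F$ continuous in $\th$ and non-decreasing in $y$. Let $u$ be upper (resp.\ lower) semicontinuous and bounded on bounded sets. Then $u$ is a viscosity subsolution (resp.\ supersolution) if and only if it is a Sobolev subsolution (resp.\ supersolution).
\end{prop}

\section{Main results}\label{sec:main}

\subsection{Comparison result for unbounded solutions}

\begin{thm}\label{thm:comp}
Let Assumption \ref{assum:F} hold. Let $Y$ be a subsolution and $Y'$ a supersolution of the backward SDE, with $Y_T\le Y'_T$. Suppose that $|Y|\vee|Y'|\le\rho$, where $\rho$ is a continuous, non-decreasing, adapted process such that
\[
\E\big[\exp(e^{\lambda\rho_T})\big]<\infty\quad\mbox{for some }\lambda>\Lambda .
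\]
Then $Y\le Y'$ on $[0,T]$, a.s.
\end{thm}

\begin{cor}\label{cor:BSDE}
Let Assumption \ref{assum:F} hold, and let $\xi$ be $\cF_T$-measurable with $\E[\exp(e^{\lambda|\xi|})]<\infty$. Suppose that $\lambda>\Lambda e^{LT}$, or that $F$ does not depend on $y$ and $\lambda>\Lambda$. Then \eqref{BSDE} has exactly one solution such that $\sup_t|Y_t|$ has exponential moments of all orders.
\end{cor}

No regularity is required of $\xi$, nor of $F$ in $\th$. For the path dependent PDE, the relevant growth condition is
\begin{equation}\label{growth}
|u(t,\o)|\le C+\kappa\log\big(1+\|\o_{t\wedge\cdot}\|\big)\quad\mbox{on }\Theta,\mbox{ for some constant }C.
\end{equation}

\begin{thm}\label{thm:visc}
Let Assumption \ref{assum:F} hold, with $F$ continuous in $\th$ and non-decreasing in $y$. Let $u$ be an upper semicontinuous viscosity subsolution and $v$ a lower semicontinuous viscosity supersolution of \eqref{PPDE}. Suppose that both satisfy \eqref{growth} with $\kappa<\kappa^*$. If $u_T\le v_T$, then $u\le v$ on $\Theta$.
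\end{thm}

\subsection{Non-uniqueness beyond the threshold}

\begin{assum}\label{assum:f}
$F(\th,y,z)=f(z)$, where $\nabla f$ is $\gamma$-Lipschitz, $f(rz)=r^2f(z)$ for $r\ge0$, and $f$ changes sign. We set
\[
a_+:=2\max_{|z|=1}f(z)>0,\qquad a_-:=-2\min_{|z|=1}f(z)>0 .
\]
\end{assum}

By Euler's identity, $z\cdot\nabla f-f=f$. Hence Assumption \ref{assum:F} holds with these constants and any $L>0$. The two examples of the introduction have $a_\pm=1$, so that $\Lambda=1$ and $\kappa^*=2$.

\begin{thm}\label{thm:nonuniq}
Let Assumption \ref{assum:f} hold.

\noindent{\rm(i)} For every $\kappa>\kappa^*$ there are infinitely many continuous functions on $\Theta$ which satisfy \eqref{growth}, are Sobolev and viscosity solutions of \eqref{PPDE}, and have the same terminal value $\xi$. On each ball of $\Omega$, $\xi$ is a $C^\infty$ function of the values of the path at finitely many times.

\noindent{\rm(ii)} For every $\lambda\in(0,\Lambda)$ there is a terminal value $\xi$ for which \eqref{BSDE} has infinitely many solutions satisfying $\E[\exp(e^{\lambda\sup_t|Y_t|})]<\infty$.
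\end{thm}

\begin{rem}{\rm
This completes the picture for quadratic forms $f(z)=\frac12z\cdot Sz$. If $S$ is semidefinite, exponential moments give uniqueness by \cite{BH2}. Otherwise they do not, and the threshold $\Lambda$ is the harmonic mean of the largest eigenvalue of $S$ and the modulus of the smallest one. We do not settle the critical cases $\lambda=\Lambda$ and $\kappa=\kappa^*$. Our terminal values depend on the path, and we make no claim of sharpness for data of the form $g(B_T)$.
}\end{rem}

\section{Comparison result}\label{sec:comp}

\subsection{An entropy estimate}

We first choose the linearizing drift.

\begin{lem}\label{lem:b}
There is a constant $C$ with the following property. Fix $(\th,y)$ and $z,z'\in\R^d$, and write $F(\cdot)=F(\th,y,\cdot)$, $U:=z-z'$, $V:=\frac12(z+z')$. Then there is $b\in\R^d$, depending measurably on the data, such that
\begin{gather*}
b\cdot U=F(z)-F(z'),\qquad |b|\le L+\gamma(|V|+|U|),\\
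-\frac{a_-}2|V|^2-\varrho\le b\cdot V-F(V)\le\frac{a_+}2|V|^2+\varrho,
\end{gather*}
where $\varrho:=C(1+|y|+|V|+|U||V|+|U|^2)$.
\end{lem}

\begin{proof}
Let $z_s:=V+sU$ for $|s|\le\frac12$. Suppose first that $F$ is differentiable at $z_s$ for a.e.\ $s$, and take $b:=\int_{-1/2}^{1/2}\pa_zF(z_s)ds$. The first two properties are clear. For the third, write
\[
b\cdot V-F(V)=\int\big(z_s\cdot\pa_zF(z_s)-F(z_s)\big)ds+\int\big(F(z_s)-F(V)-sU\cdot\pa_zF(z_s)\big)ds .
\]
Apply Assumption \ref{assum:F} (ii) to the first integral. By (i), the second is bounded by $C(1+|V|+|U|)|U|$.

In general, by the theorems of Rademacher and Fubini, the differentiability hypothesis holds for $(z+w,z'+w)$ for a.e.\ $w\in\R^d$. Let $w\to0$ and take a limit point of the corresponding vectors. Thus the admissible $b$ form a nonempty compact convex set. Its element of least norm is a Borel function of $(y,z,z',F(z),F(z'),F(V))$.
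\end{proof}

The next estimate is the key to both parts of the paper. It holds on any filtered probability space $(\Omega',(\cF_t),\P)$ carrying a Brownian motion $B$, for any progressively measurable generator satisfying Assumption \ref{assum:F}. The $\sigma$-field $\cF_0$ need not be trivial.

\begin{prop}\label{prop:key}
Let $\lambda>\Lambda$. There is a constant $C$, depending only on $\lambda,T,L,\gamma,a_\pm$, with the following property. Let $\tau\le T$ be a stopping time and $R\ge1$. Let $Y$ be a subsolution and $Y'$ a supersolution on $[0,\tau]$, with $|Y|\vee|Y'|\le R$ there. Then, for all $\delta\ge0$,
\[
\E^\P\big[(Y_0-Y'_0)^+\big]\le e^{LT}\delta+\frac{Ce^{\lambda R}}{\log(1/p)},\qquad p:=\P[Y_\tau-Y'_\tau>\delta].
\]
\end{prop}

\begin{proof}
{\bf 1.} Let $(Z,A)$ and $(Z',A')$ be the processes associated with $Y$ and $Y'$, and set
\[
D:=Y-Y',\quad m:=\tfrac12(Y+Y'),\quad U:=Z-Z',\quad V:=\tfrac12(Z+Z').
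\]
Let $b_t$ be given by Lemma \ref{lem:b} with $y=m_t$, $z=Z_t$, $z'=Z'_t$. Define
\[
\tau_k:=\tau\wedge\inf\Big\{t:\int_0^t(|Z_s|^2+|Z'_s|^2)ds\ge k\Big\}.
\]
Then $\int_0^{\tau_k}|b|^2dt$ is bounded. Let $\Q$ be the Girsanov measure under which $W:=B-\int_0^{\cdot\wedge\tau_k}b\,dt$ is a Brownian motion. It agrees with $\P$ on $\cF_0$. On $[0,\tau_k]$ we have
\[
dD=r\,dt+U\cdot dW+d(A+A'),\qquad dm=\mu\,dt+V\cdot dW+\tfrac12d(A-A'),
\]
where $|r|\le L|D|$ and $\mu=b\cdot V-\frac12\big(F(\cdot,Y,Z)+F(\cdot,Y',Z')\big)$.

Choose $\e>0$ so small that $q_\pm:=a_\pm+\e$ satisfy $\Lambda':=2q_+q_-/(q_++q_-)<\lambda$. Lemma \ref{lem:b}, Assumption \ref{assum:F} (i) and Young's inequality give
\begin{equation}\label{mu}
-\frac{q_-}2|V|^2-C(R+|U|^2)\le\mu\le\frac{q_+}2|V|^2+C(R+|U|^2).
\end{equation}
Here and below, $C$ does not depend on $k$ or $R$.

\medskip\noindent{\bf 2.} By Tanaka's formula, $e^{Lt}D_t^+$ is a $\Q$-submartingale on $[0,\tau_k]$. Hence
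\begin{equation}\label{Dsub}
\E^\P[D_0^+]\le e^{LT}\E^\Q[D^+_{\tau_k}].
\end{equation}
Recall that $|D|\le2R$. Taking expectations in the dynamics of $D$, and in It\^o's formula for $(D+2R)^2$, we obtain
\begin{equation}\label{AU}
\E^\Q[A_{\tau_k}+A'_{\tau_k}]\le CR,\qquad \E^\Q\int_0^{\tau_k}|U|^2dt\le CR^2 .
\end{equation}

\noindent{\bf 3.} Let $c\in(-R,R)$ be the point such that $q_-(R-c)=q_+(R+c)$. The common value is $\Lambda'R$. Define
\[
\psi(c+x):=\frac{e^{q_-x}-1-q_-x}{q_-^2}\ \ (x\ge0),\qquad
\psi(c+x):=\frac{e^{-q_+x}-1+q_+x}{q_+^2}\ \ (x\le0).
\]
The function $\psi$ is non-negative, convex and $C^2$, and
\[
\psi''-q_-(\psi')^+-q_+(\psi')^-=1,\qquad \psi+|\psi'|\le Ce^{\Lambda'R}\ \mbox{ on }[-R,R].
\]
By \eqref{mu},
\[
\psi'(m)\mu+\tfrac12\psi''(m)|V|^2\ge\tfrac12|V|^2-Ce^{\Lambda'R}(R+|U|^2).
\]
Apply It\^o's formula to $\psi(m)$. The jump corrections are non-negative by convexity. Using \eqref{AU}, we get $\E^\Q\int_0^{\tau_k}|V|^2dt\le CR^2e^{\Lambda'R}$. The relative entropy of $\Q$ therefore satisfies
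\begin{equation}\label{entropy}
{\cal H}(\Q|\P)=\frac12\E^\Q\int_0^{\tau_k}|b|^2dt\le CR^2e^{\Lambda'R}.
\end{equation}

\noindent{\bf 4.} Let $N_k:=\{D_\tau>\delta\}\cup\{\tau_k<\tau\}$. The entropy inequality gives
\[
\Q[N_k]\log(1/\P[N_k])\le{\cal H}(\Q|\P)+\log2 .
\]
Since $D^+_{\tau_k}\le\delta+2R\,1_{N_k}$, it follows from \eqref{Dsub} and \eqref{entropy} that
\[
\E^\P[D_0^+]\le e^{LT}\delta+\frac{CR^3e^{\Lambda'R}}{\log(1/\P[N_k])}.
\]
Finally, $\P[N_k]\to p$ as $k\to\infty$, and $R^3e^{\Lambda'R}\le Ce^{\lambda R}$.
\end{proof}

\subsection{Comparison result for general generators}

\begin{proof}[Proof of Theorem \ref{thm:comp}]
Fix $t<T$ and $R_0\ge1$ such that $\Gamma:=\{\rho_t\le R_0\}$ has positive probability. We work on $[t,T]$ under $\P_0[\,\cdot\,|\Gamma]$. For $R>R_0$, let $\tau:=\inf\{s\ge t:\rho_s\ge R\}\wedge T$. Then $|Y|\vee|Y'|\le R$ on $[t,\tau]$. Since $Y_T\le Y_T'$,
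\[
\P_0[Y_\tau>Y'_\tau\,|\,\Gamma]\le\P_0[\rho_T\ge R\,|\,\Gamma]\le C\exp(-e^{\lambda R}).
\]
Take $\lambda'\in(\Lambda,\lambda)$ and $\delta=0$ in Proposition \ref{prop:key}. For large $R$ we obtain
\[
\E\big[(Y_t-Y'_t)^+\,\big|\,\Gamma\big]\le\frac{Ce^{\lambda'R}}{e^{\lambda R}-C}.
\]
Let $R\to\infty$, then $R_0\to\infty$, and use right continuity.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:BSDE}]
Let $L_1:=L$, or $L_1:=0$ if $F$ does not depend on $y$. Then $|F|\le C+L_1|y|+\gamma|z|^2$. Set
\[
M_t:=\E\big[\exp(2\gamma e^{L_1T}|\xi|)\,\big|\,\cF_t\big],\qquad
\rho_t:=C_0+\frac1{2\gamma}\log\sup_{s\le t}M_s,
\]
with $C_0$ large. By \cite{BH1} there is a solution with $|Y|\le\rho$.

Conversely, let $Y$ be any solution in the stated class. By Tanaka's formula, $\exp\big(2\gamma(e^{L_1t}|Y_t|+C't)\big)$ is a submartingale for $C'$ large. So $|Y|\le\rho$ again.

It remains to estimate $\rho_T$. Let $\lambda_1:=\lambda e^{-L_1T}>\Lambda$. For $x_0$ large, the function $\Psi(x):=\exp\big((x\vee x_0)^{\lambda_1/2\gamma}\big)$ is convex and non-decreasing, and $\Psi(M_T)$ is integrable. Doob's inequality for $\Psi(M)$ gives
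\[
\P_0[\rho_T\ge R]\le C\exp(-ce^{\lambda_1R})
\]
for some $c>0$. Hence the solution of \cite{BH1} belongs to the stated class, and Theorem \ref{thm:comp} applies with any exponent in $(\Lambda,\lambda_1)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:visc}]
Fix $\th\in\Theta$. By Proposition \ref{prop:equiv}, $u^\th$ is a subsolution and $v^\th$ a supersolution for the generator $F^\th$. Both are dominated by $\rho_s:=C_\th+\kappa\log(1+\|B_{s\wedge\cdot}\|)$. Since $\kappa<2/\Lambda$, there is $\lambda>\Lambda$ with $\lambda\kappa<2$. Then $e^{\lambda\rho}\le C(1+\|B\|)^{\lambda\kappa}$, and $\|B\|$ has Gaussian tails. Theorem \ref{thm:comp} yields $u(\th)\le v(\th)$.
\end{proof}

\section{Non-uniqueness}\label{sec:nonuniq}

In this section Assumption \ref{assum:f} holds and $\kappa>\kappa^*$ is fixed. We build an explicit solution $u$, study its linearizing measure, and then perturb $u$ from infinity.

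\subsection{An explicit solution}

{\it Parameters.} Choose $\e\in(0,\frac12)$ with $\frac{1+4\e}{1-2\e}\kappa^*\le\kappa$, and set
\[
k:=\frac{1+2\e}2\kappa^*,\qquad c_+:=k-\frac{1+\e}{a_-},\qquad c_-:=k-\frac{1+\e}{a_+},\qquad J:=\kappa^*\log2 .
\]
Since $c_++c_-=\e\kappa^*>0$, every sufficiently large even integer $i_0$ satisfies
\begin{equation}\label{i0}
c_+\log i-J\ge-c_-\log(i+1)\quad\mbox{for all }i\ge i_0 .
\end{equation}
One more lower bound on $i_0$ will be imposed in \eqref{i0bis}. Let $0=t_{i_0}<t_{i_0+1}<\cdots$ increase to $T$, with $h_i:=t_{i+1}-t_i$ proportional to $i^{-1-2\e}$.

Let $e_+$ and $e_-$ be points where $f$ attains its maximum and its minimum on the unit sphere. By Lagrange's condition and Euler's identity, $\nabla f(e_\pm)=\pm a_\pm e_\pm$. Put
\[
(\alpha_i,n_i):=(a_+,e_+)\ \mbox{ for even }i,\qquad(\alpha_i,n_i):=(-a_-,-e_-)\ \mbox{ for odd }i .
\]
By homogeneity,
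\begin{equation}\label{ray}
f(z)=\frac{\alpha_i}2|z|^2\quad\mbox{and}\quad\nabla f(z)=\alpha_iz\qquad\mbox{whenever }z=\frac{r}{\alpha_i}n_i,\ r\ge0 .
\end{equation}
Let $\bar n:=e_+-e_-$. Since $e_+\ne e_-$, we have $\bar n\cdot n_i=1-e_+\cdot e_-=:\nu>0$ for all $i$.

Let $\phi:=\frac12\tanh$ and let $\cN$ be a standard normal variable. The function $x\mapsto\E\phi(\cN-x)$ vanishes at $0$ and has a continuous negative derivative. So there is $c_0>0$ such that
\begin{equation}\label{c0}
\E\phi(\cN-\nu\sqrt h)\le-c_0\sqrt h\quad\mbox{for }0<h\le T .
\end{equation}
For $t\in[t_i,t_{i+1}]$ and $x\in\R$, set
\[
w_i(t,x):=\E\phi\Big(\frac{x+\sqrt{t_{i+1}-t}\,\cN}{\sqrt{h_i}}\Big).
\]
This function solves the backward heat equation, and $|w_i|\le\frac12$, $\pa_xw_i>0$, $w_i(t_i,0)=0$. Finally, fix a smooth function $\chi:\R\to[0,1]$ equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$.

\medskip\noindent{\it Construction.} Start from $y_{i_0}:=0$ and $s_{i_0}:=0$. Given $y_i$ and $s_i$, which are functions of $\o_{t_{i_0}},\dots,\o_{t_i}$, define
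\begin{align*}
G_i&:=i^{-a_-k}e^{a_-y_i}+i^{-a_+k}e^{-a_+y_i}+\exp\Big(s_i-\bar n\cdot\o_{t_i}-\frac{|\bar n|^2}2t_i\Big),\\
\bar\eta_i&:=\begin{cases}\chi(1+y_i-c_+\log i),&i\mbox{ even},\\ \chi(1-y_i-c_-\log i),&i\mbox{ odd},\end{cases}
\qquad\quad\eta_i:=\bar\eta_i\prod_{j=i_0}^i\chi(j^{-\e}G_j).
\end{align*}
For $t\in[t_i,t_{i+1}]$, set
\[
M^i_t:=1+\eta_i\,w_i\big(t,n_i\cdot(\o_t-\o_{t_i})\big),\qquad u(t,\o):=y_i+\frac1{\alpha_i}\log M^i_t .
\]
Then put $y_{i+1}:=u(t_{i+1},\o)$ and $s_{i+1}:=s_i+c_0\bar\eta_i\sqrt{h_i}$.

Since $\frac12\le M^i\le\frac32$, we have $|u-y_i|\le J$ on $[t_i,t_{i+1}]$. By induction, $y_i$, $s_i$, $\eta_i$ and $G_i\wedge2i^\e$ are bounded Lipschitz functions of $\o_{t_{i_0}},\dots,\o_{t_i}$, and the first three are smooth.

On $[t_i,t_{i+1}]$, the process $M^i$ is a martingale. It\^o's formula gives
\[
du=-\frac{\alpha_i}2|Z|^2dt+Z\cdot dB,\qquad Z:=\frac{\eta_i\,\pa_xw_i}{M^i}\,\frac{n_i}{\alpha_i}.
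\]
By \eqref{ray} we conclude that, from any starting point,
\begin{equation}\label{usolves}
du=-f(Z)\,dt+Z\cdot dB\qquad\mbox{and}\qquad dM^i=M^i\,\nabla f(Z)\cdot dB .
\end{equation}

\begin{lem}\label{lem:size}
There is a constant $C$ such that, whenever $G_i(\o)<2i^\e$,
\[
|y_i(\o)|\le(k+\e\kappa^*)\log i+C\qquad\mbox{and}\qquad i^{\frac12-\e}\le C\big(1+\|\o_{t_i\wedge\cdot}\|\big).
\]
\end{lem}

\begin{proof}
The first bound follows from the first two terms of $G_i$, since $1/a_\pm\le\kappa^*$.

Let $j\ge i_0$ be even. If $\bar\eta_j<1$, then $y_j>c_+\log j$. By \eqref{i0} this gives $y_{j+1}\ge-c_-\log(j+1)$, and so $\bar\eta_{j+1}=1$. Thus in every pair $(j,j+1)$ at least one $\bar\eta$ equals $1$. As $\sqrt{h_j}$ is proportional to $j^{-\frac12-\e}$, we get $s_i\ge c\,i^{\frac12-\e}-C$ for some $c>0$. The third term of $G_i$ gives
\[
\bar n\cdot\o_{t_i}\ge s_i-\tfrac12|\bar n|^2T-\log(2i^\e),
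\]
and the second bound follows.
\end{proof}

\begin{prop}\label{prop:u}
The function $u$ extends continuously to $\Theta$. It is a Sobolev solution and satisfies \eqref{growth}. On each ball of $\Omega$, $\xi:=u_T$ coincides with $y_j$ for all large $j$.
\end{prop}

\begin{proof}
If $\eta_i>0$, then $G_i<2i^\e$. By Lemma \ref{lem:size}, on each ball of $\Omega$ we therefore have $\eta_i=0$ for all large $i$. So $u$ is constant in time near $T$, with $Z=0$. Together with \eqref{usolves} and $f(0)=0$, this proves all the claims except \eqref{growth}.

Given $(t,\o)$, let $i$ be the last index with $t_i\le t$ and $\eta_i(\o)>0$. If there is none, then $u(t,\o)=0$. Otherwise, by Lemma \ref{lem:size},
\[
|u(t,\o)|\le|y_i|+J\le C+\frac{2(k+\e\kappa^*)}{1-2\e}\log\big(1+\|\o_{t\wedge\cdot}\|\big).
\]
The coefficient equals $\frac{1+4\e}{1-2\e}\kappa^*\le\kappa$.
\end{proof}

\subsection{The linearizing measure}

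Define
\[
\zeta_n:=\Big(1-\max_{i_0\le i\le n}i^{-\e}G_i\Big)^+ .
\]
This is a non-increasing sequence of Lipschitz functions with values in $[0,1]$. By Lemma \ref{lem:size}, on each ball of $\Omega$ it vanishes for all large $n$. We now show that, under the linearizing measure, it is nevertheless likely to stay away from zero.

Fix $\th=(t_j,\o)$ and $m>j$. Start the Brownian motion at $\th$, and let $\Q=\Q_\th^m$ have density $\prod_{j\le i<m}M^i_{t_{i+1}}$. By \eqref{usolves} and Girsanov's theorem, $W:=B-\int\nabla f(Z)dt$ is a $\Q$-Brownian motion on $[t_j,t_m]$. Let $\vartheta:=m\wedge\min\{i\ge j:\zeta_i=0\}$.

\begin{lem}\label{lem:Q}
There is a constant $C_2$, independent of $i_0$, $\th$ and $m$, such that
\[
\Q\Big[\max_{j\le i\le\vartheta}G_i\ge x\Big]\le\frac{G_j(\o)+C_2}{x}\quad\mbox{for all }x>0 .
\]
\end{lem}

\begin{proof}
We claim that on $\{i<\vartheta\}$, where $\eta_i=\bar\eta_i$,
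\begin{equation}\label{Lyap}
\E^\Q[G_{i+1}|\cF_{t_i}]\le G_i+C_1i^{-1-\e},
\end{equation}
with $C_1$ depending only on $a_\pm$. We treat the three terms of $G$ in turn, and write $M:=M^i_{t_{i+1}}$. Note that $\E^\Q[1/M|\cF_{t_i}]=1$.

{\it First term.} If $i$ is odd, then $e^{a_-y_{i+1}}=e^{a_-y_i}/M$, so the term does not increase in conditional mean. If $i$ is even and $\eta_i=0$, then $y_{i+1}=y_i$, and the term decreases. If $i$ is even and $\eta_i>0$, then $y_{i+1}\le c_+\log i+1+J$. In this case
\[
(i+1)^{-a_-k}e^{a_-y_{i+1}}\le e^{a_-(1+J)}\,i^{-a_-(k-c_+)}=e^{a_-(1+J)}\,i^{-1-\e}.
\]

{\it Second term.} If $i$ is even, then $e^{-a_+y_{i+1}}=e^{-a_+y_i}/M$. If $i$ is odd, then either $y_{i+1}=y_i$, or $y_{i+1}\ge-c_-\log i-1-J$. In the last case the new value of the term is at most $e^{a_+(1+J)}i^{-1-\e}$.

{\it Third term.} Let $\Delta:=B_{t_{i+1}}-B_{t_i}$, so that $M=1+\eta_i\phi(n_i\cdot\Delta/\sqrt{h_i})$. A Gaussian shift and \eqref{c0} give
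\[
\E^\Q\big[e^{-\bar n\cdot\Delta-|\bar n|^2h_i/2}\,\big|\,\cF_{t_i}\big]
=1+\eta_i\,\E\phi(\cN-\nu\sqrt{h_i})\le e^{-c_0\eta_i\sqrt{h_i}}=e^{s_i-s_{i+1}} .
\]
So this term does not increase in conditional mean either, and \eqref{Lyap} is proved.

It follows that $G_i+C_1\sum_{l\ge i}l^{-1-\e}$, stopped at $\vartheta$, is a non-negative $\Q$-supermartingale. The maximal inequality gives the lemma with $C_2:=C_1\sum_{l\ge1}l^{-1-\e}$.
\end{proof}

We now fix $i_0$ so that, in addition to \eqref{i0},
\begin{equation}\label{i0bis}
i_0^\e\ge4(3+C_2).
\end{equation}

\begin{lem}\label{lem:zeta}
{\rm(i)} If $\th=(0,0)$, then $\Q_\th^m[\zeta_m\ge\frac12]\ge\frac12$ for all $m>i_0$.

\noindent{\rm(ii)} If $\th=(t_j,\o)$, $j\le n<m$ and $\delta\in(0,1)$, then
\[
\Q_\th^m[\zeta_n-\zeta_m>\delta]\le\frac{j^\e+C_2}{\delta\,n^\e}.
\]
\end{lem}

\begin{proof}
(i) We have $G_{i_0}\le3$. Apply Lemma \ref{lem:Q} with $x=\frac12i_0^\e$. By \eqref{i0bis}, with probability at least $\frac12$ we have $i^{-\e}G_i<\frac12$ for all $i\le\vartheta$. On this event $\vartheta=m$ and $\zeta_m\ge\frac12$.

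(ii) We may assume $\zeta_j(\o)>0$, so that $G_j(\o)<j^\e$. Suppose that $\zeta_n-\zeta_m>\delta$. Then $\zeta_n>0$, so $\vartheta>n$, and $i^{-\e}G_i>\delta$ for some $i\in(n,m]$. The first such $i$ is at most $\vartheta$, because $\vartheta^{-\e}G_\vartheta\ge1$ when $\vartheta<m$. Apply Lemma \ref{lem:Q} with $x=\delta n^\e$.
\end{proof}

\subsection{Other solutions with the same terminal value}

\begin{proof}[Proof of Theorem \ref{thm:nonuniq}]
Fix $r\in(0,1]$. We construct a continuous Sobolev solution $v$ such that
\begin{equation}\label{goal}
v_T=u_T,\qquad0\le v-u\le r,\qquad v(0,0)>u(0,0).
\end{equation}

\noindent{\bf 1.} {\it Approximation.} The function $y_n+r\zeta_n$ is bounded and Lipschitz in $\o_{t_{i_0}},\dots,\o_{t_n}$. Starting from this terminal value at time $t_n$, solve
\begin{equation}\label{PDE}
\pa_tw+\tfrac12\Delta w+f(\nabla w)=0
\end{equation}
backwards on each interval $[t_i,t_{i+1}]$, treating $\o_{t_{i_0}},\dots,\o_{t_i}$ as parameters. For bounded Lipschitz data, \eqref{PDE} has a unique bounded classical solution with bounded gradient, see \cite{LSU}. By the maximum principle and translation invariance, it inherits the Lipschitz bounds of the data, both in the space variable and in the parameters. We thus obtain a bounded continuous Sobolev solution $u^n$ on $[0,t_n]\times\Omega$, with bounded gradient $Z^n$.

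On each interval, $u$ also solves \eqref{PDE}. By the maximum principle, $D^n:=u^n-u$ satisfies
\begin{equation}\label{Dn}
0\le D^{n+1}\le D^n\le r,\qquad D^n(t,\o)=0\ \mbox{ if }t_j\le t\le t_n\mbox{ and }\zeta_j(\o)=0 .
\end{equation}
Put $U^n:=Z^n-Z$. Under the measures $\Q_\th^m$,
\begin{equation}\label{Deq}
dD^n=-g_t(U^n)\,dt+U^n\cdot dW,\qquad g_t(U):=f(Z_t+U)-f(Z_t)-\nabla f(Z_t)\cdot U .
\end{equation}
We have $g_t(0)=0$ and $|\nabla g_t(U)|\le\gamma|U|$. Hence $g$ satisfies Assumption \ref{assum:F} with constants depending only on $\gamma$, however large $Z$ is.

\medskip\noindent{\bf 2.} {\it The perturbation does not vanish.} Since $|g_t(U)|\le\frac\gamma2|U|^2$, the process $e^{-\gamma D^n}$ is a submartingale under $\Q^n_{(0,0)}$. By Lemma \ref{lem:zeta} (i),
\begin{equation}\label{positive}
e^{-\gamma D^n(0,0)}\le\E^{\Q}\big[e^{-\gamma r\zeta_n}\big]\le\tfrac12\big(1+e^{-\gamma r/2}\big)<1\quad\mbox{for all }n>i_0 .
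\end{equation}

\noindent{\bf 3.} {\it Convergence.} Let $\th=(t_j,\o)$ and $j\le n<m$. Extend $D^n$ to $[t_n,t_m]$ by the constant value $r\zeta_n$. It still solves \eqref{Deq}, with $U^n=0$ after $t_n$. Apply Proposition \ref{prop:key} to $D^n$ and $D^m$ under $\Q_\th^m$, with generator $g$ and $R=1$. By Lemma \ref{lem:zeta} (ii), for $\delta\in(0,1)$ and $n$ large,
\[
0\le D^n(\th)-D^m(\th)\le C\delta+\frac{C}{\log\big(\delta n^\e/(j^\e+C_2)\big)} .
\]
The constant $C$ does not depend on $\o$, $n$, $m$ or $\delta$. Hence $D^n(t_j,\cdot)$ converges uniformly on $\Omega$. By the maximum principle, $u^n$ converges uniformly on $[0,t_j]\times\Omega$, for every $j$. Denote the limit by $v$, and set $v_T:=u_T$.

\medskip\noindent{\bf 4.} {\it The limit is a continuous solution.} Clearly $v$ is continuous on $[0,T)\times\Omega$. On each ball of $\Omega$ we have $\zeta_j=0$ for some $j$. By \eqref{Dn}, $v=u$ on this ball for $t\ge t_j$. So $v$ is continuous on $\Theta$.

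Start from any $\th=(t,\o)$ with $t<T$, and fix $t_j>t$. The $u^n$ are uniformly bounded on $[0,t_j]\times\Omega$. It\^o's formula for $e^{2\gamma u^n}$ therefore bounds $\E\int_t^{t_j}|Z^n|^2ds$ uniformly in $n$. It\^o's formula for $|u^n-u^m|^2$ then gives
\[
\E\int_t^{t_j}|Z^n-Z^m|^2ds\le C_j\sup_{[0,t_j]\times\Omega}|u^n-u^m|\longrightarrow0 .
\]
Consequently $Z^n$ converges in $L^2$, $f(Z^n)$ converges in $L^1$, and $v$ solves the backward SDE on $[t,t_j]$. Along each path, $v=u$ near $T$. Thus $v$ is a Sobolev solution, and \eqref{goal} follows from \eqref{Dn} and \eqref{positive}.

\medskip\noindent{\bf 5.} {\it Conclusion.} By Proposition \ref{prop:u} and \eqref{goal}, $v$ satisfies \eqref{growth}. By Proposition \ref{prop:equiv}, $u$ and $v$ are viscosity solutions. Since $0<v(0,0)-u(0,0)\le r$ and $r\in(0,1]$ is arbitrary, we obtain infinitely many solutions. This proves (i).

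For (ii), apply (i) with $\kappa\in(2/\Lambda,2/\lambda)$. The resulting solutions $Y=v(\cdot,B)$ satisfy $e^{\lambda\sup_t|Y_t|}\le C(1+\|B\|)^{\lambda\kappa}$ with $\lambda\kappa<2$. The exponential of this variable is integrable.
\end{proof}

\begin{rem}{\rm
The proof also shows that stability fails. The bounded terminal values $y_n$ and $y_n+\zeta_n$ both coincide with $\xi$ on any given ball for large $n$. The corresponding solutions are unique, but they converge to different limits.
}\end{rem}

\section{Viscosity solutions and semimartingales}\label{sec:visc}

\begin{proof}[Proof of Proposition \ref{prop:equiv}]
It is enough to treat subsolutions, since we may replace $u$ by $-u$ and $F$ by $-F(\th,-y,-z)$. For $(\alpha,\beta)\in\R\times\R^d$, define
\[
X(t,\o):=\exp\big(\gamma(u(t,\o)-\alpha t-\beta\cdot\o_t)\big),\qquad
O:=\{\th:\alpha+F(\th,u(\th),\beta)<0\}.
\]
The set $O$ is open, because $u$ is upper semicontinuous and $F$ is continuous in $(\th,y)$ and non-decreasing in $y$. The viscosity subsolution property says that $(\alpha,\beta)\notin\underline\cJ u(\th)$ for $\th\in O$.

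\medskip\noindent{\bf 1.} Let $u$ be a Sobolev subsolution and $\th\in O$. Given $\ch\in\cT^+$, we may decrease it so that the paths issued from $\th$ stay in $O$ up to $\ch$. Take $\mu:=L_\beta(Z-\beta)/|Z-\beta|$, with $\mu:=0$ where $Z=\beta$. By It\^o's formula and \eqref{Fbeta}, the finite variation part of $X^\th$ under $\P_\mu$ increases at rate at least
\[
\gamma X\Big(-\alpha-F(\cdot,u,Z)+L_\beta|Z-\beta|+\frac\gamma2|Z-\beta|^2\Big)\ge\gamma X\big(-\alpha-F(\cdot,u,\beta)\big)>0 .
\]
As $X^\th$ is bounded on $[0,\ch]$, we get $\E^{\P_\mu}[X^\th_\ch]>X(\th)$. Hence $(\alpha,\beta)\notin\underline\cJ u(\th)$.

\medskip\noindent{\bf 2.} Conversely, let $u$ be a viscosity subsolution. We check the Sobolev property at the origin, the other points being identical. For $r\in[0,T)$ and $n\ge1$, let
\[
\ch_{r,n}:=T\wedge\inf\big\{s\ge r:(s,B)\notin O\mbox{ or }\|B_{s\wedge\cdot}\|\ge n\big\}.
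\]
Let $\th=(t,\o)$ satisfy $r\le t<\ch_{r,n}(\o)$, and let $\ch\in\cT^+$ satisfy $t+\ch\le\ch_{r,n}(\o\otimes_t\cdot)$. Then
\[
X(\th)\le\oE_{L_\beta}[X^\th_\ch].
\]
Otherwise Lemma \ref{lem:Ren} would produce $\th^*\in O$ with $(\alpha,\beta)\in\underline\cJ u(\th^*)$.

By conditioning, $X_{\cdot\wedge\ch_{r,n}}$ satisfies the hypothesis of Lemma \ref{lem:DM} on $[r,T]$, with $\ell=L_\beta$. The resulting process $K$ has no jumps from the right. Indeed, such a jump would be upwards, whereas $X$ is upper semicontinuous in time. So on $(r,\ch_{r,n}]$,
\begin{equation}\label{Xdec}
dX=-L_\beta|H|\,dt+H\cdot dB+dK,\qquad K\mbox{ c\`adl\`ag and non-decreasing.}
\end{equation}

\noindent{\bf 3.} Take $\beta=0$ and $\alpha$ so negative that $O$ contains $\{\|\o_{t\wedge\cdot}\|\le n\}$. On this set $X$ is bounded away from zero. Since $n$ is arbitrary, \eqref{Xdec} shows that $Y:=u(\cdot,B)$ is a c\`adl\`ag semimartingale,
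\[
Y=Y_0+\int_0^\cdot Z\cdot dB+S,
\]
where $S$ has finite variation and the singular part of $dS$ is non-negative.

Now let $(\alpha,\beta)$ be arbitrary. In \eqref{Xdec} we have $H=\gamma X(Z-\beta)$. Taking logarithms gives
\[
dS\ge\Big(\alpha-L_\beta|Z-\beta|-\frac\gamma2|Z-\beta|^2\Big)dt\quad\mbox{on }(r,\ch_{r,n}].
\]
As $r$ ranges over the rationals and $n$ over the integers, these intervals cover $\{t>0:(t,B)\in O\}$. Hence, almost surely and for a.e.\ $t$, the density $\dot S$ of $dS$ satisfies
\[
\dot S_t\ge\alpha-L_\beta|Z_t-\beta|-\frac\gamma2|Z_t-\beta|^2
\]
for all rational $(\alpha,\beta)$ with $\alpha<-F(t,B,Y_t,\beta)$. Let $\alpha\uparrow-F(t,B,Y_t,\beta)$, and then $\beta\to Z_t$. We obtain $\dot S_t\ge-F(t,B,Y_t,Z_t)$. Therefore $A:=S+\int_0^\cdot F(s,B,Y_s,Z_s)ds$ is non-decreasing, and $Y$ is a subsolution.
\end{proof}

\end{document}
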